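\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\fol}{{\mathit{fol}}}
\newcommand{\met}{{\mathit{met}}}
\newcommand{\KH}{{\mathit{KH}}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\e}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A counterexample to foliated control in algebraic $K$-theory}
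\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a free flow on a compact metrizable space for which the foliated control theorem, the analogue for flows of the Farrell-Jones Conjecture, is false. The assembly map is not rationally surjective, already for $K_0$ with coefficients in a finite field. With integer coefficients the theorem fails for Whitehead torsion over a flow without fixed points. Both examples rest on a positive result: for every finitely presented group, every class in the $K$-theory of the group ring in degree at most one has foliated control over a suitable flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Phi$ be a free flow on a compact metric space $X$ and let $R$ be a ring with unit. Consider finite matrices over $R$ whose rows and columns are placed at points of $X$. Such a matrix is \emph{$(\alpha,\e)$-controlled} if a non-zero entry from $x$ to $x'$ occurs only when $d(\Phi_t x,x')\le\e$ for some $|t|\le\alpha$. Sequences of matrices with $\alpha$ fixed and $\e\to0$, taken up to finitely many terms, are the morphisms of an additive category $\calc_\fol(X;R)$. Those with $\alpha=0$ form a subcategory $\calc_\met(X;R)$.

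The $K$-theory of $\calc_\met$ has Mayer-Vietoris sequences in $X$, while $\calc_\fol$ is an algebraic crossed product of $\calc_\met$ by the flow. So the map
\[
A\colon K_i(\calc_\met(X;R))\to K_i(\calc_\fol(X;R))
\]
plays the role of an assembly map for the orbit relation. There is no isotropy, and the pattern of the Farrell-Jones Conjecture \cite{FJ93} leaves no room for correction terms.

\begin{question}
Is $A$ an isomorphism?
\end{question}

Positive answers to questions of this kind are called foliated control theorems. Farrell and Jones proved the first one, for $h$-cobordisms \cite{FJ86}. Bartels and Reich proved one in higher $K$-theory for geodesic flows, and deduced the Farrell-Jones Conjecture for negatively curved manifolds \cite{BR}. The long and thin cells behind these results were later replaced by covers \cite{BLRcov}, which led to the conjecture for hyperbolic groups \cite{BLR} and CAT(0)-groups \cite{BL,Weg}. Kasprowski and R\"uping constructed such covers for arbitrary finite-dimensional flow spaces \cite{KR}. All these arguments use induction on dimension. On the other hand Connes' Thom isomorphism for $C^*$-algebras \cite{Con} needs no hypothesis on the flow, which suggests that finite dimension might be a technical assumption. Our main result shows that it cannot be dropped.

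\begin{theorem}\label{main}
Let $\ell$ be an odd prime. There is a free flow on a compact metrizable space $X$ such that, for every $\IF_\ell$-algebra $R$ and every $i\in\IZ$, the cokernel of $A\otimes\IQ$ contains a copy of $K_i(R)\otimes\IQ$.
\end{theorem}

The failure can be stated without categories, in terms of individual matrices.

\begin{corollary}\label{concrete}
Let $\ell$ be an odd prime. There are a free action of $\IR\times\IZ/2$ on a compact metric space and a number $\delta>0$ with the following properties. Consider $\IZ/2$-equivariant idempotent matrices over this space with entries in $\IF_\ell$.
\begin{enumerate}
\item If such a matrix is $(0,\delta)$-controlled, its image is a free $\IF_\ell[\IZ/2]$-module.
\item For every $\e>0$ there is a $(1,\e)$-controlled one whose image is not free.
\end{enumerate}
\end{corollary}

For flows with closed orbits the statement has to be modified because of Nil-terms. As in \cite{BR} one demands metric control only away from the closed orbits of length at most $\beta$. This gives subcategories $\calc_\beta\subset\calc_\fol$, defined in Section~\ref{sec-prelim}, and the expected isomorphism is
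\[
A_{\mathit{cyc}}\colon \operatorname{colim}_\beta K_i(\calc_\beta(Y;R))\to K_i(\calc_\fol(Y;R)).
\]

\begin{theorem}\label{integral}
Each of the following holds for some flow without fixed points on a compact Hilbert cube manifold.
\begin{enumerate}
\item The map $A_{\mathit{cyc}}\otimes\IQ$ is not surjective for $R=\IZ$ and $i=1$.
\item Its cokernel contains $K_i(R)\otimes\IQ$ for all regular $\IZ[\frac12]$-algebras $R$ and all $i$.
\end{enumerate}
\end{theorem}

Suppose that $Y$ has fundamental group $\Gamma$. Forgetting control turns a class over $Y$ into a sequence in $K_i(R\Gamma)$, defined up to finitely many terms. We call this sequence the \emph{holonomy} of the class. The examples come from the following result.

\begin{theorem}\label{universal}
Let $\Gamma$ be a finitely presented group. There is a flow without fixed points on a compact Hilbert cube manifold $Y$ with fundamental group $\Gamma$ such that the following holds. For every ring $R$, every $i\le1$ and every $x\in K_i(R\Gamma)$, some class in $K_i(\calc_\fol(Y;R))$ has holonomy $(x,x,\dots)$.
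\end{theorem}

The method of \cite{FJ86} and \cite{BR} proceeds in three steps.
\begin{enumerate}
\item[(I)] A class is transferred to a space which carries a flow.
\item[(II)] It is pushed along the flow until it has foliated control.
\item[(III)] A foliated control theorem is applied.
\end{enumerate}
Curvature enters in the first two steps. Theorem~\ref{universal} says that in degrees at most one these steps can be carried out for every finitely presented group, with no curvature at all. The other two theorems say that the third step is then no longer available in general.

Two constructions are needed. The first replaces geodesic rays by \emph{all} trajectories of a control system. Those starting at a given point form a compact convex set, and a loop acts on this set by being put in front of a trajectory. Far from the starting point this is exactly a shift in time, which is foliated control. Transfers along actions which exist only up to homotopy were introduced by Bartels and L\"uck \cite{BL}, and the use of torsions of controlled chain equivalences follows \cite{BFJR}. The flows are the control flows of Colonius and Kliemann \cite{CK}.

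The second construction removes the closed orbits. For this we transfer along a fiber of non-zero Euler characteristic, which is moved without fixed points when it travels around a closed orbit. If the motion is homotopically trivial, the Lefschetz theorem forbids this for spaces. In characteristic $\ell$ there are chain complexes with this behaviour. Removing periodic orbits by an infinite product is an idea from the construction of aperiodic systems without the marker property, due to Tsukamoto, Tsutaya and Yoshinaga \cite{TTY} and developed by Shi \cite{Shi}.

Counterexamples to other isomorphism conjectures are known, notably for spaces without bounded geometry \cite{DFW} and for the Baum-Connes Conjecture for groupoids \cite{HLS}. The latter use a failure of exactness, which does not occur for flows. For the algebraic $K$-theory of groupoids with zero-dimensional unit space, about which our examples say nothing, see \cite{CL}.

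We do not decide the Farrell-Jones Conjecture for any group. What we refute is its analogue for flows. We also do not know whether $A$ can fail to be an isomorphism for a free flow and $R=\IZ$. Corollary~\ref{concrete}~(2) has no analogue over a field of characteristic zero, since for small $\e$ the involution has trace zero on the image of the idempotent.

\section{Preliminaries}\label{sec-prelim}

\subsection{Conventions and notation}
We write $K_i$ for the non-connective $K$-groups of an additive category \cite{PW}, and $\KH_i$ for its homotopy $K$-groups \cite{Wei,LS}. Both commute with filtered colimits and take Karoubi filtrations to long exact sequences \cite{CP}. They agree for regular rings. There is a natural surjection $K_1(\cala[\IZ^r])\to K_{1-r}(\cala)$. By the fundamental theorem for $\KH$, every element of $\KH_i(\cala[z^{\pm1}])$ has the form $x+\{z\}y$ with $x\in\KH_i(\cala)$ and $y\in\KH_{i-1}(\cala)$.

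\subsection{Controlled categories}
A \emph{flow space} is a compact metric space $Y$ with a continuous action $\Phi$ of $\IR$. An \emph{$(\alpha,\e)$-arrow} is a triple $\gamma=(y,t,y')$ with $|t|\le\alpha$ and $d(\Phi_ty,y')\le\e$. Its composite with $\gamma'=(y',t',y'')$ is $\gamma'\gamma=(y,t+t',y'')$. By uniform continuity, a composite of two $(\alpha,\e)$-arrows is a $(2\alpha,\e')$-arrow, where $\e'\to0$ as $\e\to0$.

A \emph{module over $Y$} is a finite set $B$, the basis, with a map $b\mapsto|b|$ to $Y$. A morphism is a matrix $(f_{b'b})$ over the group ring $R[\IR]$ of the discrete group $\IR$. It is \emph{$(\alpha,\e)$-controlled} if $(|b|,t,|b'|)$ is an $(\alpha,\e)$-arrow whenever $[t]$ occurs in $f_{b'b}$. It is \emph{$(\alpha,\e)$-negligible} if each $f_{b'b}$ is a linear combination of differences $[t]-[t']$, where $|t-t'|\le\e$ and both times give $(\alpha,\e)$-arrows from $|b|$ to $|b'|$.

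The objects of $\calc_\fol(Y;R)$ are the sequences $(B_n)$ of modules over $Y$. A morphism is represented by a sequence $(f_n)$ such that $f_n$ is $(\alpha,\e_n)$-controlled, for some $\alpha$ and some null sequence $\e_n$. It is zero if $f_n$ is $(\alpha',\e'_n)$-negligible for large $n$, for some $\alpha'$ and some null sequence $\e'_n$. These sequences form an ideal, so we obtain an additive category.

For free flows this is the category of the introduction. Indeed, by compactness and freeness, the times of two $(\alpha,\e)$-arrows with the same endpoints differ by an amount which tends to zero with $\e$. So the substitution $[t]\mapsto1$ loses no information.

Let $P_\beta$ be the set of points fixed by $\Phi_s$ for some $0<s\le\beta$. It is invariant, and it is closed because one may take $s\ge\beta/2$. The subcategory $\calc_\beta(Y;R)$ has all objects. Its morphisms are those with a representative for which every arrow $(y,t,y')$ occurring in $f_n$ satisfies
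\[
t=0\quad\text{or}\quad d(y,P_\beta)\le\e_n,
\]
for some null sequence $\e_n$. We call such representatives \emph{admissible}. Since $P_0$ is empty, $\calc_0=\calc_\met$.

\subsection{Holonomy}
Let $\omega\colon Y\to M$ be a continuous map to a closed connected Riemannian manifold, and let $\Gamma$ be the deck group, acting on $\tilde M$ from the right. Choose a lift $\tilde\omega(y)$ of each $\omega(y)$. For small $\e$ an $(\alpha,\e)$-arrow $\gamma=(y,t,y')$ gives a path in $M$, namely the image of the orbit segment followed by the shortest geodesic to $\omega(y')$. The lift which starts at $\tilde\omega(y)$ ends at $\tilde\omega(y')h(\gamma)$ for some $h(\gamma)\in\Gamma$. For fixed $\alpha$ and small $\e$ we have $h(\gamma'\gamma)=h(\gamma')h(\gamma)$, and small changes of $t$ do not affect $h(\gamma)$.

Replacing $[t]$ by $h(|b|,t,|b'|)$ therefore defines a functor to sequences of free $R\Gamma$-modules, taken up to finitely many terms. It induces
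\[
\hol\colon K_i(\calc_\fol(Y;R))\to \prod_n K_i(R\Gamma)\Big/\bigoplus_n K_i(R\Gamma),
\]
and likewise for $\KH$. Other lifts give an isomorphic functor, even if they are chosen separately for each basis element.

\subsection{Complexes of unbounded length}
A \emph{complex over $Y$} is a sequence of finite based chain complexes $C_n$, with bases placed in $Y$, whose differentials define a morphism of $\calc_\met$. The lengths need not be bounded. Chain maps and homotopies are morphisms of $\calc_\fol$ of degree $0$ and $1$ which satisfy the usual identities in that category.

\begin{lemma}\label{torsion}
A chain homotopy equivalence $f\colon C\to C$ gives a class in $K_1(\calc_\fol)$ whose holonomy is the sequence of torsions of the maps $\hol f_n$. The same holds over $\calc_\fol[\IZ^r]$.
\end{lemma}

\begin{proof}
The usual formula gives a contraction $s$ of the mapping cone. Let $D$ be its differential. After replacing $s$ by $sDs$ we have $s^2=0$, so $(D+s)^2=1$. The odd and the even part of the cone are both $C_{\rm even}\oplus C_{\rm odd}$. Hence $D+s$, as a map from the odd to the even part, is an automorphism. For each large $n$ its holonomy is the matrix which defines the torsion of $\hol f_n$.
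\end{proof}

Over a ring, torsion is a homotopy invariant and equals $\sum(-1)^j[f_j]$ for a chain automorphism. So a map which is homotopic to $U\otimes\id_E$ has torsion $[U]$ times the Euler characteristic of $E$.

\section{Outline of the proof}

Theorem~\ref{universal} is proven in Section~\ref{sec-flow}. The flow space constructed there maps to a prescribed closed manifold $M$ with fundamental group $\Gamma$. The next two propositions are proven in Sections~\ref{sec-free} and~\ref{sec-obstruction}. In both, $Y$ is a flow space with a map to $M$.

\begin{proposition}\label{unwrap}
Let $\ell$ be a prime and suppose that $Y$ has no fixed points. There are a free flow space $X$, an equivariant map $X\to Y$ and positive integers $Q_k$ with the following property. If $(x,x,\dots)$ is the holonomy of a class in $K_0(\calc_\fol(Y;\IF_\ell))$, then $(Q_kx)_k$ is the holonomy of a class in $K_0(\calc_\fol(X;\IF_\ell))$.
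\end{proposition}

\begin{proposition}\label{invariance}
Let $\chi\colon\Gamma\to\IZ/m$ be a homomorphism, let $\zeta\in R$ be central with $\zeta^m=1$, and let $\Theta$ be the automorphism $g\mapsto\zeta^{\chi(g)}g$ of $R\Gamma$. Then $(\Theta-1)\hol\xi$ has finite order
\begin{enumerate}
\item for every $\xi\in K_i(\calc_\met(Y;R))$;
\item for every $\xi\in\KH_i(\calc_\beta(Y;R))$, if $Y$ has no fixed points.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $M=\IR P^2$ and let $x\in K_0(\IF_\ell[\IZ/2])$ be the class of the trivial module. Theorem~\ref{universal} and Proposition~\ref{unwrap} give a free flow space $X$ and a class $\xi$ with holonomy $(Q_kx)_k$. Write $\xi=[p]-[p']$ with idempotents $p$ and $p'$. Tensoring with them defines a homomorphism
\[
K_i(R)\to K_i(\calc_\fol(X;R)),\qquad y\mapsto y\xi .
\]
Under $K_i(R[\IZ/2])=K_i(R)\oplus K_i(R)$ the holonomy of $y\xi$ is $((Q_ky,0))_k$. For $\zeta=-1$ the automorphism $\Theta$ interchanges the summands. If a non-zero multiple of $y\xi$ lies in the image of $A$, then Proposition~\ref{invariance}~(1) shows that $y$ has finite order.
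\end{proof}

\begin{proof}[Proof of Corollary~\ref{concrete}]
The group $\IR\times\IZ/2$ acts freely on the double covering $\tilde X$ pulled back from $S^2$. For fixed $\alpha$ and small $\e$, controlled matrices over $X$ correspond to equivariant controlled matrices over $\tilde X$, and holonomy gives the underlying $\IF_\ell[\IZ/2]$-linear map.

For large $k$ the matrices $p_k$ and $p'_k$ are idempotent, and the classes of their images differ by $Q_kx$. So one of the images is not free. This gives (2) after rescaling time. If (1) failed for every $\delta=1/n$, the counterexamples would form a class in $K_0(\calc_\met(X;\IF_\ell))$ contradicting Proposition~\ref{invariance}~(1). Indeed an $\IF_\ell[\IZ/2]$-module is free exactly if its class in $K_0\cong\IZ^2$ is fixed by $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
For (1) let $\Gamma=\IZ/5$ with generator $g$. The element $g+g^4-1$ is a unit with inverse $g^2+g^3-1$. Lift its class to $\xi\in K_1(\calc_\fol(Y;\IZ))$ by Theorem~\ref{universal}, and extend coefficients to $\IC$. For $\zeta=e^{2\pi i/5}$ the automorphism $\Theta$ permutes the factors of $\KH_1(\IC\Gamma)=(\IC^\times)^5$ cyclically. Two consecutive components of our unit are $1$ and $2\cos(2\pi/5)-1$, and their quotient is not a root of unity. By Proposition~\ref{invariance}~(2), no non-zero multiple of $\xi$ comes from any $\calc_\beta$.

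For (2) repeat the proof of Theorem~\ref{main} over $\IZ[\frac12]$. Omit Proposition~\ref{unwrap}, and use Proposition~\ref{invariance}~(2) together with $K_i(R)=\KH_i(R)$.
\end{proof}

\section{Gaining control without curvature}\label{sec-flow}

\subsection{The flow}
Let $M$ be a closed connected smooth manifold with fundamental group $\Gamma$. Choose smooth vector fields $V_1,\dots,V_d$ which span every tangent space. Regard $S^3$ as the group of unit quaternions. Let $\calu$ be the set of measurable functions $u\colon\IR\to[-1,1]^{d+2}$, up to null sets, with the weak-$*$ topology. It is convex, compact and metrizable, and hence a Hilbert cube by Keller's theorem. Its elements are called \emph{inputs}. An input steers points of $M\times S^3$ by
\[
\dot x=\sum_{a=1}^d u_aV_a(x),\qquad
\dot p=p\,(2\pi\mathbf i+\pi u_{d+1}\mathbf j+\pi u_{d+2}\mathbf k).
\]
On $Y=M\times S^3\times\calu$ put $\Phi_t(x,p,u)=(x(t),p(t),u(\cdot+t))$.

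This flow is continuous \cite{CK}. Indeed the solutions are uniformly Lipschitz, and one can pass to the limit in the integral equation because it is affine in $u$. There are no fixed points, since the $\mathbf i$-component of $p^{-1}\dot p$ is $2\pi$. This is the only purpose of the factor $S^3$. Let $\omega\colon Y\to M$ be the projection.

\subsection{Loops}
Fix $o=(x_0,1)\in M\times S^3$ and a lift $\tilde x_0$. A \emph{loop} $w$ is an input on an interval $[0,|w|]$ which steers $o$ to itself. Define $[w]\in\Gamma$ by requiring that the lifted trajectory from $\tilde x_0$ ends at $\tilde x_0[w]^{-1}$. We write $w*u$ for $w$ followed by $u$. Then $[w*w']=[w][w']$.

\begin{lemma}\label{loops}
Let $S\subset\Gamma$ be finite. There are a positive integer $k$ and loops $w_g$, for $g\in S\cup SS$, with $[w_g]=g$ and $|w_g|=k$, such that the following holds. For $g,h\in S$ the loops $w_g*w_h$ and $w_{gh}$ are joined by a family of loops of duration at most $2k$. The durations vary continuously, and the inputs vary continuously in $L^1$.
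\end{lemma}

\begin{proof}
We begin with $S^3$. For $0\le\varphi\le\pi$ put $\tau=(3+\cos\varphi)/2$ and
\[
p_\varphi(t)=\exp\Bigl(\frac{\pi t}{\tau}(\mathbf i\cos\varphi+\mathbf j\sin\varphi)\Bigr)\exp\Bigl(\frac{3\pi t}{\tau}\mathbf i\Bigr).
\]
Then $p_\varphi(0)=p_\varphi(\tau)=1$. Moreover $p_\varphi^{-1}\dot p_\varphi$ is the sum of $2\pi\mathbf i$ and a vector of length $\pi\sin\varphi/\tau\le\pi$ in the plane spanned by $\mathbf j$ and $\mathbf k$. So $p_\varphi$ is a trajectory. Its input vanishes for $\varphi=0$, where $\tau=2$, and for $\varphi=\pi$, where $\tau=1$.

In $M$ choose smooth based paths $c_g\colon[0,1]\to M$ of class $g$ which are constant near the ends. Choose smooth based homotopies $c_\varphi$, $0\le\varphi\le\pi$, from the concatenation of $c_g$ and $c_h$ to $c_{gh}$. The surjection $M\times\IR^d\to TM$ has a smooth linear section, which converts velocities into inputs. If $k$ is large and any of these paths is traversed in time at least $k$, the input takes values in $[-1,1]^d$.

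Let $w_g$ traverse $c_g$ in time $k$, with zero input on $S^3$. The required family traverses $c_\varphi$ in time $k\tau$ and runs $k$ times through $p_\varphi$.
\end{proof}

\subsection{The fiber complex}

\begin{proposition}\label{action}
Let $S\subset\Gamma$ be finite. There are a complex $C$ over $Y$ with integer coefficients and chain maps $\phi_g$, for $g\in S\cup SS$, such that $\phi_g\phi_h\simeq\phi_{gh}$ for $g,h\in S$. Each $C_n$ is the cellular chain complex of a subdivided cube. Holonomy takes $C_n$ to $\IZ\Gamma\otimes C_n$ and $\phi_g$ to $g\otimes F_g$, where $F_g$ preserves the augmentation.
\end{proposition}

\begin{proof}
Take $k$ and the loops from Lemma~\ref{loops}. Given a small $\e>0$, we construct $(2k,\e)$-controlled data which satisfy the identities up to $(2k,\e)$-negligible terms. The proposition follows by letting $\e$ tend to zero.

\emph{Step 1: flowing.} Let $\calu_+$ be the set of inputs which vanish at negative times. For $T\ge2k$ put $P(u)=\Phi_T(o,u)$. Let $w$ be any loop with $0\le|w|\le2k$. The points $\Phi_{-|w|}P(u)$ and $P(w*u)$ have the same coordinate in $M\times S^3$, and their inputs agree on $[2k-T,\infty)$. So their distance tends to zero uniformly as $T\to\infty$. Fix $T$ such that it is at most $\e/2$.

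Lift $\omega P(u)$ by lifting the trajectory of $u$ from $\tilde x_0$. This lift is continuous in $u$, and with this choice the arrow $(P(u),-|w|,P(w*u))$ has holonomy $[w]$. By uniform continuity there is $\eta>0$ such that:
\begin{itemize}
\item[$(*)$] If $u'\in\calu_+$ is $\eta$-close to $w*u$, then $(P(u),-|w|,P(u'))$ is a $(2k,\e)$-arrow with holonomy $[w]$.
\end{itemize}

\emph{Step 2: a cube.} For a positive integer $j$ let $K\subset\calu_+$ consist of the inputs which vanish after time $j$ and are constant on the intervals $[a/j,(a+1)/j)$. This is a finite-dimensional cube. Averaging over these intervals and cutting off at time $j$ is a continuous retraction $\rho\colon\calu_+\to K$. As $j\to\infty$ the adjoint operators converge strongly to the identity of $L^1[0,\infty)$, so $\rho$ converges uniformly to the identity. Fix $j$ such that $\rho$ moves points by at most $\eta/2$.

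Define $f_w\colon K\to K$ by $f_w(u)=\rho(w*u)$. If $|w|$ is an integer, then $\rho(w*\rho u)=\rho(w*u)$. In particular $f_{w_g}f_{w_h}=f_{w_g*w_h}$. Give $K$ the supremum metric, and choose $\lambda>0$ such that points at distance at most $3\lambda$ are $\eta/2$-close in $\calu$.

For each $g,h\in S$ select loops $v_0=w_g*w_h,\ v_1,\dots,v_m=w_{gh}$ from the family in Lemma~\ref{loops}. We require that consecutive durations differ by at most $\e$ and that consecutive maps $f_{v_a}$ are $\lambda/2$-close. Only finitely many maps $f_w$ have now been chosen.

\emph{Step 3: chain maps.} Subdivide $K$ into small congruent cubes, and let $\hat\sigma$ denote the center of a cell $\sigma$. Call an endomorphism $F$ of $C_*(K)$ \emph{$\mu$-close} to $f\colon K\to K$ if all cells in $F(\sigma)$ lie within $\mu$ of $f(\hat\sigma)$. A \emph{box} is a subcomplex which is a product of intervals. Boxes are acyclic, and we apply the acyclic carrier theorem twice.

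First use the smallest box containing $f(\sigma)$. This gives augmentation preserving chain maps which are arbitrarily close to $f$ once the subdivision is fine enough. Next suppose that all cells and their images have diameter at most $\lambda$, and use the smallest box containing the $\lambda$-neighborhood of $f(\sigma)$. This shows that two augmentation preserving chain maps which are $\lambda$-close to $f$ are joined by a homotopy which is $3\lambda$-close to $f$.

For a fine subdivision we thus obtain chain maps $F_g$ which are $\lambda/2$-close to $f_{w_g}$, and so close that $F_gF_h$ is $\lambda/2$-close to $f_{v_0}$. We also obtain chain maps
\[
F_gF_h=F^0,\ F^1,\ \dots,\ F^m=F_{gh}
\]
with $F^a$ $\lambda/2$-close to $f_{v_a}$, and homotopies $H^a$ from $F^a$ to $F^{a+1}$ which are $3\lambda$-close to $f_{v_a}$.

Place $\sigma$ at $P(\hat\sigma)$, and put $t_a=-|v_a|$. Define
\[
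\phi_g=F_g\,[-k],\qquad H=\sum_{a=0}^{m-1}H^a\,[t_a].
\]
By $(*)$ these maps and the differential are $(2k,\e)$-controlled, and they have the stated holonomy. Since $t_0=-2k$ and $t_m=-k$,
\[
dH+Hd=\phi_{gh}-\phi_g\phi_h+\sum_{a=0}^{m-1}F^{a+1}\bigl([t_a]-[t_{a+1}]\bigr).
\]
The last sum is $(2k,\e)$-negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{universal}}
Let $U$ be an invertible $\nu\times\nu$-matrix over $R[\IZ^r]\Gamma$. Write
\[
U=1+\sum_{g\in S}a_gg,\qquad U^{-1}=1+\sum_{g\in S}b_gg,
\]
with $S$ finite and matrices $a_g,b_g$ over $R[\IZ^r]$. On $R^\nu\otimes C$ consider the chain maps
\[
f=1+\sum a_g\otimes\phi_g,\qquad f'=1+\sum b_g\otimes\phi_g
\]
over $\calc_\fol(Y;R)[\IZ^r]$. From $\phi_g\phi_h\simeq\phi_{gh}$ we get $ff'\simeq1\simeq f'f$. This does not require the unit of $\Gamma$ to act as the identity.

A cube is contractible, so each $F_g$ is homotopic to the identity. Hence $\hol f_n\simeq U\otimes\id$, which has torsion $[U]$. Lemma~\ref{torsion} gives a class with holonomy $([U],[U],\dots)$. Now apply the natural surjection from $K_1(-[\IZ^r])$ to $K_{1-r}$. \qed

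\section{The transfer to a free flow}\label{sec-free}

In this section $Y$ is any flow space without fixed points, and $\ell$ is a prime.

\subsection{Winding numbers}\label{subsec-winding}

\begin{lemma}\label{clock}
Let $O$ be a closed orbit. There are an open neighborhood $W$ of $O$, a continuous map $c\colon W\to\IR/\IZ$ and a continuous function $a\colon Y\to\IR$ with the following properties. The map $c$ parametrizes $O$ once, at constant positive speed. If the orbit segment from $y$ to $\Phi_ty$ lies in $W$, then
\[
c(\Phi_ty)-c(y)\equiv\theta(y,t):=\int_0^ta(\Phi_sy)\,ds \mod\IZ.
\]
\end{lemma}

\begin{proof}
Extend the parametrization of $O$ to a map $c_0$ from an open set $W_0$ to the circle. On the open set $W_1$ of points with $\Phi_{[0,1]}y\subset W_0$, let $\Delta(y,s)\in\IR$ be the increment of $c_0$ along $\Phi_{[0,s]}y$. Put $c(y)=c_0(y)+\int_0^1\Delta(y,s)\,ds$. Its derivative along the flow is $\Delta(y,1)$. Choose $W$ with $\overline W\subset W_1$, and extend this derivative from $\overline W$ to $Y$.
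\end{proof}

Let $\tilde c\colon Y\to[0,1)$ lift $c$ on $W$ and vanish elsewhere. Consider $(\alpha,\e)$-arrows $\gamma=(y,t,y')$ whose orbit segments lie in a fixed compact subset of $W$. Then
\[
\tilde c(y)+\theta(y,t)-\tilde c(y')
\]
differs from an integer $\kappa(\gamma)$ by an error which tends to zero with $\e$. For small $\e$ this \emph{winding number} is additive under composition, unaffected by small changes of $t$, and bounded in terms of $\alpha$.

\subsection{Construction of the free flow}
A \emph{periodic pair} is a point $(y,s)\in Y\times(0,\infty)$ with $\Phi_sy=y$. Fix such a pair $(y_0,s_0)$ and apply Lemma~\ref{clock} to the orbit $O$ of $y_0$. Choose
\begin{itemize}
\item a closed neighborhood $V\subset W$ of $O$;
\item a continuous $\psi\colon Y\to[0,1]$ which is positive on $O$ and zero outside $V$;
\item a power $q$ of $\ell$ with $q>\theta(y_0,s_0)$.
\end{itemize}
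Let $\caln$ be the set of periodic pairs $(y,s)$ such that $s<2s_0$, $0<\theta(y,s)<q$, and $\psi>0$ on the orbit of $y$. It is a neighborhood of $(y_0,s_0)$ among periodic pairs. We construct an extension of $Y$ in which no pair from $\caln$ has a periodic lift.

Define continuous functions
\[
m_\pm(y)=\int_0^\infty e^{-t}\,d(\Phi_{\pm t}y,V)\,dt .
\]
Their common zero set $F$ is the union of the orbits contained in $V$. Along a segment in $V$ we have $m_\pm(\Phi_ty)=e^{\pm t}m_\pm(y)$. Put $\mu=1+i\pi/s_0$. For $y\notin F$ let $z(y)\in\IC^2$ be the unit vector in the direction of $(m_+(y)^\mu,m_-(y)^\mu)$, where $0^\mu=0$. Along a segment in $V$ we get $z(\Phi_ty)=\Psi_tz(y)$, where $\Psi$ is the flow
\[
\Psi_t(z_+,z_-)=\frac{(e^{\mu t}z_+,\,e^{-\mu t}z_-)}{|(e^{\mu t}z_+,\,e^{-\mu t}z_-)|}
\]
on the unit sphere. For $0<s<2s_0$ the map $\Psi_s$ has no fixed point. It changes $|z_+|/|z_-|$ if both coordinates are non-zero, and otherwise it rotates by $\pm\pi s/s_0$.

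For $y\notin F$ define $f_y\colon\IR\to\IC^2$ by
\[
f_y(t)=\psi(\Phi_ty)\,z(\Phi_ty).
\]
These functions are bounded by $1$ and uniformly equicontinuous. On a short segment in $V$ this follows from the uniform continuity of $\psi$, $\Phi$ and $\Psi$. On a short segment which leaves $V$, the function $\psi$ is small.

Give $C(\IR,\IC^2)$ the compact-open topology. Let
\[
X'\subset Y\times\IC^{2q-1}\times C(\IR,\IC^2)
\]
be the closure of the set of points $(y,v,(1-|v|)f_y)$ with $|v|\le1$. For $y\in F$ we require $|v|=1$ and read the last coordinate as $0$. By the Arzel\`a-Ascoli theorem $X'$ is compact. It maps onto $Y$ and is invariant under the flow
\[
(y,v,f)\mapsto\bigl(\Phi_ty,\ e^{2\pi i\theta(y,t)/q}\,v,\ f(\cdot+t)\bigr).
\]

\begin{lemma}\label{no-lift}
If $(y,s)\in\caln$, then no point $(y,v,f)\in X'$ is fixed at time $s$.
\end{lemma}

\begin{proof}
If $v\ne0$, it is rotated non-trivially. If $v=0$, then $f=\lim f_{y_j}$ for points $y_j\notin F$ converging to $y$. We may assume that $z(y_j)$ converges to some $z$. For large $j$ the segment $\Phi_{[0,s]}y_j$ lies in $\{\psi>0\}\subset V$. Hence $f(0)=\psi(y)z$ and $f(s)=\psi(y)\Psi_sz$, and these differ.
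\end{proof}

Countably many sets $\caln_1,\caln_2,\dots$ of this kind cover all periodic pairs. (If there is no periodic pair, take $X=Y$.) Let $X_j$ and $q_j$ be the corresponding spaces and numbers, and let $X$ be the fiber product of all $X_j$ over $Y$. We use the metric $\sup_j\min(d_j,1/j)$. The space $X$ is compact, and its flow is free by Lemma~\ref{no-lift}.

\subsection{Fiber transport up to homotopy}
We return to a single extension $X'$. Suppose that $E$ is a based complex and that $P(y,e)\in X'$ is a point over $y$, for each $y\in Y$ and each basis element $e$. Fix $\alpha\ge1$ and $\eta>0$. A linear map $\phi\colon E\to E$ \emph{lies over} $(y,t,y')$ if $(P(y,e),t,P(y',e'))$ is an $(\alpha,\eta)$-arrow whenever $\phi_{e'e}\ne0$.

\begin{lemma}\label{transport}
Given $\alpha$ and $\eta$, there are a finite based $\IF_\ell$-complex $E$ of Euler characteristic $q$, points $P(y,e)$, a number $\e>0$, and chain maps $T(\gamma)\colon E\to E$ for all $(\alpha,\e)$-arrows $\gamma$ in $Y$, such that:
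\begin{enumerate}
\item The differential lies over every $(y,0,y)$, and $T(\gamma)$ lies over $\gamma$.
\item Each $T(\gamma)$ is homotopic to the identity, and $T(y,0,y)=\id$.
\item $T(y,t,y')=T(y,t',y')$ if $|t-t'|\le\e$.
\item If $\gamma$, $\gamma'$ and $\gamma'\gamma$ are $(\alpha,\e)$-arrows, then $T(\gamma')T(\gamma)$ lies over $\gamma'\gamma$, and so does some homotopy from this map to $T(\gamma'\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta<1/4$ be such that $\alpha\delta$ is small compared with $\eta$. Take $E$, the unit vectors $x_e$ and the automorphism $G$ from Lemma~\ref{complex} in the Appendix. Choose a continuous $r_0\colon Y\to[0,1]$ which is $1$ on $V$ and has support in $W$. Put
\[
r(y)=\inf_{t\in\IR}\bigl(r_0(\Phi_ty)+\delta|t|\bigr).
\]
This function is continuous and $\delta$-Lipschitz along orbits. It satisfies $0\le r\le r_0$ and equals $1$ on $F$. Set
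\[
P(y,e)=\bigl(y,\ r(y)\,e^{2\pi i\tilde c(y)/q}\,x_e,\ (1-r(y))f_y\bigr).
\]
The third coordinate is continuous on all of $Y$, because $|f_y|\le1$ and $r=1$ on $F$.

We choose $\e$ last. Let $\gamma=(y,t,y')$ be an $(\alpha,\e)$-arrow. For small $\e$ we have $|r(y)-r(y')|\le2\alpha\delta$. By uniform continuity, the first and third coordinates of $\Phi_tP(y,e)$ are then close to those of $P(y',e')$, for all $e$ and $e'$. So only the second coordinate matters. In particular:
\begin{itemize}
\item[$(**)$] If $r(y)\le3\alpha\delta$, then every linear map lies over $\gamma$.
\end{itemize}

If $r(y)\le\alpha\delta$, put $T(\gamma)=\id$. Otherwise the segment of $\gamma$ lies in the support of $r_0$, so its winding number is defined, and we put $T(\gamma)=G^{\kappa(\gamma)}$. The second coordinates of $\Phi_tP(y,e)$ and $P(y',G^{\kappa(\gamma)}e)$ are
\[
r(y)\,e^{2\pi i(\tilde c(y)+\theta(y,t))/q}x_e
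\quad\text{and}\quad
r(y')\,e^{2\pi i(\tilde c(y')+\kappa(\gamma))/q}x_e .
\]
These are close by the definition of $\kappa$. Together with Lemma~\ref{complex} this proves (1), (2) and (3).

For (4) suppose first that $r(y)>3\alpha\delta$. Then $r(y')>\alpha\delta$, and $T(\gamma')T(\gamma)=T(\gamma'\gamma)$ by additivity of $\kappa$. We take the zero homotopy. If $r(y)\le3\alpha\delta$, then some homotopy exists by (2), and $(**)$ applies.
\end{proof}

\subsection{Proof of Proposition~\ref{unwrap}}
The given class is the image of the class of an automorphism $U=(U_n)$ of an object $(B_n)$ in $\calc_\fol(Y;\IF_\ell)[z^{\pm1}]$. Let $(U'_n)$ represent its inverse. Choose $\alpha\ge1$ and $\e_n\to0$ such that all arrows in $U_n$ and $U'_n$, and their pairwise composites, are $(\alpha,\e_n)$-arrows, and such that $U'_nU_n-1$ and $U_nU'_n-1$ are $(\alpha,\e_n)$-negligible for large $n$.

Fix $k$, and apply Lemma~\ref{transport} to $X_1,\dots,X_k$ with $\eta=1/k$. Put
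\[
E=E_1\otimes\dots\otimes E_k,\qquad T(\gamma)=T_1(\gamma)\otimes\dots\otimes T_k(\gamma),\qquad Q_k=q_1\cdots q_k .
\]
Over $y$, place $e_1\otimes\dots\otimes e_k$ at the point of $X$ with coordinates $P_j(y,e_j)$ for $j\le k$. The remaining coordinates are arbitrary points over $y$.

Properties (1) to (4) now hold for $X$, with the same $\alpha$ and $\eta$. For (4), the standard homotopy on a tensor product is a sum of tensor products whose $j$-th factor is $T_j(\gamma')T_j(\gamma)$, $T_j(\gamma'\gamma)$ or the homotopy between them. Each factor lies over $\gamma'\gamma$. The essential point is that $\alpha$ does not grow with $k$.

Choose $n=n(k)\ge k$ so large that $\e_n$ is smaller than the $k$ numbers $\e$ given by the lemma. Place $B_n\otimes E$ over $X$, using the points over $|b|$ for $b\otimes E$. For an $(\alpha,\e_n)$-controlled matrix $f$ with entries $\sum_tf_{b'b}(t)[t]$, define
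\[
(\tr f)_{b'b}=\sum_t f_{b'b}(t)\,[t]\otimes T(|b|,t,|b'|).
\]
By (1) this is an $(\alpha,1/k)$-controlled chain map. By (4), $\tr U'_n\tr U_n$ and $\tr(U'_nU_n)$ are joined by an $(\alpha,1/k)$-controlled homotopy. By (2) and (3), $\tr(U'_nU_n)-1$ is $(\alpha,1/k)$-negligible, provided we also take $\e_n\le1/k$. The same holds in the other order. The degrees in $z$ are bounded independently of $k$.

Letting $k$ vary, we obtain a homotopy equivalence of a complex over $X$. Every $T(\gamma)$ is homotopic to the identity, so the holonomy of the $k$-th term is homotopic to $\hol U_{n(k)}\otimes\id_E$. Its torsion is $Q_k[\hol U_{n(k)}]$. Apply Lemma~\ref{torsion} and then the natural map from $K_1(-[z^{\pm1}])$ to $K_0$. \qed

\section{An obstruction to metric control}\label{sec-obstruction}

We prove Proposition~\ref{invariance}. In case (1) put $\beta=0$ and $H=K$. In case (2) put $H=\KH$. Multiplying the coefficient of each arrow $\gamma$ by $\zeta^{\chi h(\gamma)}$ defines an automorphism of $\calc_\beta$, again called $\Theta$. It is the identity on objects, satisfies $\Theta^m=\id$, and is compatible with holonomy. It suffices to show that it acts trivially on $H_*(\calc_\beta)\otimes\IQ$.

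\subsection{Reduction to a local statement}
Let $\pi\colon Y\to Q$ collapse each orbit in $P_\beta$ to a point. The equivalence relation is the union of the diagonal and the compact set $\{(y,\Phi_ty)\mid y\in P_\beta,\ 0\le t\le\beta\}$. Hence $Q$ is compact and metrizable. The endpoints of the arrows in an admissible representative have distance tending to zero in $Q$.

For closed $L\subset Q$ let $\cald(L)\subset\calc_\beta$ be the full subcategory of objects whose basis elements converge uniformly to $L$ in $Q$. Any morphism between an object $B$ and an object of $\cald(L)$ factors through a summand of $B$ which is spanned by basis elements and lies in $\cald(L)$. So $\cald(L)\subset\cald(L\cup L')$ is a Karoubi filtration.

The functor
\[
\cald(L')/\cald(L\cap L')\to\cald(L\cup L')/\cald(L)
\]
is an equivalence. It is full by construction. It is essentially surjective, since a basis can be split according to the nearer of the two sets. It is faithful, since by compactness a summand which converges to both $L$ and $L'$ converges to $L\cap L'$.

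We obtain Mayer-Vietoris sequences on which $\Theta$ acts. The images of the projector $1-\frac1m\sum_{j=0}^{m-1}\Theta^j$ on the groups $H_*(\cald(L))\otimes\IQ$ form exact sequences as well. By compactness and induction it is enough to prove the following: each point of $Q$ has a closed neighborhood $L$ such that $\Theta$ acts trivially on $H_*(\cald(L'))\otimes\IQ$ for all closed $L'\subset L$.

\subsection{Away from the short closed orbits}
Suppose that the point is not in $\pi(P_\beta)$. Choose $L$ such that $\pi^{-1}L$ misses $P_\beta$ and is mapped by $\omega$ into a small convex open ball. For large $n$ all arrows then have time $0$, and their paths stay in this ball. So $\chi h(y,0,y')=b(y')-b(y)$ for some function $b$ with values in $\IZ/m$. The diagonal matrices $\zeta^{b}$ give a natural isomorphism between $\Theta$ and the identity. This completes case (1).

\subsection{Near a closed orbit}
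Suppose that the point is a closed orbit $O\subset P_\beta$. Take $W$ and $c$ from Lemma~\ref{clock}. Let $j\in\IZ/m$ be the monodromy around $O$ of the covering defined by $\chi$. Over $O$ this covering is the pullback along $c$ of the covering of $\IR/\IZ$ with monodromy $j$. The isomorphism extends to a neighborhood. After shrinking $W$ we therefore have
\[
\chi h(\gamma)=j\kappa(\gamma)+b(y')-b(y)
\]
for some function $b$ and all arrows considered in Subsection~\ref{subsec-winding}. Choose $L$ with $\pi^{-1}L\subset W$.

Consider an admissible representative of a morphism in $\cald(L)$. Its arrows with $t\ne0$ start near $\pi^{-1}L$ and near $P_\beta$, hence near their intersection. That intersection is a compact invariant subset of $W$. So for large $n$ all arrows have a winding number, and these numbers are uniformly bounded. Sorting the arrows by $\kappa$ writes the morphism as a finite sum $\sum_\kappa f^{(\kappa)}$.

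This decomposition does not depend on the representative. In the entries which start far from $P_\beta$, two admissible representatives are multiples of $[0]$, and the substitution $[t]\mapsto1$ shows that they agree. In the other entries $\kappa$ is defined on all controlled arrows and is unaffected by small changes of $t$.

Since $\kappa$ is additive, we obtain a functor
\[
\cald(L')\to\cald(L')[z^{\pm1}],\qquad f\mapsto\sum_\kappa f^{(\kappa)}z^\kappa .
\]
Evaluation at $z=1$ gives the identity. Evaluation at $z=\zeta^j$ gives a functor isomorphic to $\Theta$. On a class $x+\{z\}y$ in $\KH_*(\cald(L')[z^{\pm1}])$ the two evaluations differ by $\{\zeta^j\}y$, which is annihilated by $m$. Hence $\Theta$ acts trivially on $\KH_*(\cald(L'))\otimes\IQ$. \qed

\section{Appendix}

The following complex is the only place where positive characteristic is used.

\begin{lemma}\label{complex}
Let $q>1$ be a power of $\ell$ and let $\delta>0$. There are a finite based $\IF_\ell$-complex $E$, unit vectors $x_e\in\IC^{2q-1}$ indexed by its basis, and a chain automorphism $G$ which permutes the basis, such that:
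\begin{enumerate}
\item $|x_e-x_{e'}|\le\delta$ whenever $e'$ occurs in $de$;
\item $x_{Ge}=e^{2\pi i/q}x_e$;
\item $G$ is chain homotopic to the identity, and $E$ has Euler characteristic $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\IF_\ell[G]/(G^q-1)=\IF_\ell[x]/(x^q)$, where $x=G-1$. Let $D$ be the complex with $D_j=\Lambda$ for $0\le j\le2q-2$ and differentials
\[
d_{2a-1}=x^a,\qquad d_{2a}=x^{q-a}\qquad(1\le a\le q-1).
\]
Its odd homology vanishes, and $H_{2a}(D)=x^a\Lambda/x^{a+1}\Lambda$ for $0\le a\le q-1$. So it has Euler characteristic $q$, and $G$ acts trivially on homology. Over a field, chain maps which agree on homology are homotopic. Hence every finite complex which is $\Lambda$-homotopy equivalent to $D$ satisfies (3).

By induction on $j$ we construct a free $\Lambda$-complex $E^j$, placed on the unit sphere of $\IC^{j+1}$, which satisfies (1) and (2) and is homotopy equivalent to $D_{\le j}$. Start with $E^0=\Lambda$, placed at the $q$-th roots of unity.

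The complex $D_{\le j+1}$ arises from $D_{\le j}$ by attaching a free cell along a cycle. Let $c\in E^j$ be a corresponding cycle. Let $I$ be the cellular chain complex of $[0,\pi/2]$, subdivided into intervals of length at most $\delta$. Form the mapping cylinder of the action map $\Lambda\otimes_{\IF_\ell}E^j\to E^j$ by gluing $\Lambda\otimes E^j\otimes I$ to $E^j$ at the end $0$. Here $\Lambda$ acts on the first factor. For a cell $\sigma$ of the interval with midpoint $s$, place $G^a\otimes e\otimes\sigma$ at
\[
e^{2\pi ia/q}\,(\cos s\cdot x_e,\ \sin s)\in\IC^{j+2}.
\]
For $s=0$ this agrees with the position of $G^ae$.

The cylinder satisfies (1) and (2) and is homotopy equivalent to $E^j$. In it, $c$ is homologous to $1\otimes c\otimes\{\pi/2\}$, which is concentrated at the point $(0,1)$. Attach a free $\Lambda$-cell along this cycle and place its generator at that point. The result is $E^{j+1}$. Finally put $E=E^{2q-2}$.
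\end{proof}

\begin{thebibliography}{99}

\bibitem{BFJR} A.~Bartels, T.~Farrell, L.~Jones and H.~Reich, \emph{On the isomorphism conjecture in algebraic $K$-theory}, Topology 43 (2004).

\bibitem{BL} A.~Bartels and W.~L\"uck, \emph{The Borel conjecture for hyperbolic and CAT(0)-groups}, Ann. of Math. 175 (2012).

\bibitem{BLRcov} A.~Bartels, W.~L\"uck and H.~Reich, \emph{Equivariant covers for hyperbolic groups}, Geom. Topol. 12 (2008).

\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell-Jones conjecture for hyperbolic groups}, Invent. Math. 172 (2008).

\bibitem{BR} A.~Bartels and H.~Reich, \emph{On the Farrell-Jones conjecture for higher algebraic $K$-theory}, J. Amer. Math. Soc. 18 (2005).

\bibitem{CP} M.~C\'ardenas and E.~K.~Pedersen, \emph{On the Karoubi filtration of a category}, $K$-Theory 12 (1997).

\bibitem{CK} F.~Colonius and W.~Kliemann, \emph{Some aspects of control systems as dynamical systems}, J. Dynam. Differential Equations 5 (1993).

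\bibitem{Con} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\IR$}, Adv. Math. 39 (1981).

\bibitem{CL} G.~Corti\~nas and X.~Li, \emph{Discretisation in algebraic $K$-theory of independent ample groupoids and their Steinberg algebras}, arXiv:2610.38791.

\bibitem{DFW} A.~Dranishnikov, S.~Ferry and S.~Weinberger, \emph{Large Riemannian manifolds which are flexible}, Ann. of Math. 157 (2003).

\bibitem{FJ86} F.~T.~Farrell and L.~E.~Jones, \emph{$K$-theory and dynamics I}, Ann. of Math. 124 (1986).

\bibitem{FJ93} F.~T.~Farrell and L.~E.~Jones, \emph{Isomorphism conjectures in algebraic $K$-theory}, J. Amer. Math. Soc. 6 (1993).

\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis, \emph{Counterexamples to the Baum-Connes conjecture}, Geom. Funct. Anal. 12 (2002).

\bibitem{KR} D.~Kasprowski and H.~R\"uping, \emph{Long and thin covers for flow spaces}, arXiv:1502.05001.

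\bibitem{LS} W.~L\"uck and W.~Steimle, \emph{Non-connective $K$- and Nil-spectra of additive categories}, arXiv:1303.1272.

\bibitem{PW} E.~K.~Pedersen and C.~Weibel, \emph{A nonconnective delooping of algebraic $K$-theory}, Lecture Notes in Math. 1126, Springer, 1985.

\bibitem{Shi} R.~Shi, \emph{Finite mean dimension and marker property}, arXiv:2102.12197.

\bibitem{TTY} M.~Tsukamoto, M.~Tsutaya and M.~Yoshinaga, \emph{$G$-index, topological dynamics and the marker property}, Israel J. Math. 251 (2022).

\bibitem{Weg} C.~Wegner, \emph{The $K$-theoretic Farrell-Jones conjecture for CAT(0)-groups}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{Wei} C.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
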